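\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newtheorem{theorem}{Theorem}
\begin{document}

\noindent
{\Large\bf Bound states in a critically deformed waveguide: \\
an elementary proof}
\vspace{8mm}

\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\small {\bf Abstract.} Let a planar Dirichlet strip have the width
$a(1+\lambda f(x))$, where $f$ is smooth, supported in $[-b,b]$, and of
zero mean. Exner and Vugalter showed that for small $|\lambda|$ there is
no bound state if $a>4b/\sqrt3$, while a bound state with a gap of order
$\lambda^4$ appears if $\|f'\|/\|f\|$ is small enough. We prove both
results by means of one completed square, one integration by parts, and
one trial function. The same argument doubles the admissible range of
$\|f'\|^2/\|f\|^2$ in the existence result, and shows that for
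$a\ge 2\sqrt2\,b$ there is no bound state at any amplitude of the
deformation.}
\vspace{6mm}

\section{Introduction}

A local change of the width of a hard--wall strip can trap a quantum
particle. For weak deformations, Bulla, Gesztesy, Renger and Simon
\cite{BGRS} found that this happens if the deformation adds area, and
does not happen if it removes area. The critical case, in which the area
is preserved, was treated by Exner and Vugalter \cite{EV}; see also
\cite[Thm.~6.9]{EK}. They showed that short deformations do not bind,
whereas slowly varying ones do, with a gap of the fourth order in the
amplitude.

The proof in \cite{EV} maps the region onto a straight strip. This
produces eleven perturbation terms, which are then estimated on the
lowest transverse mode, on the higher modes, and between the two.
Borisov, Exner, Gadyl'shin and Krej\v{c}i\v{r}\'{\i}k \cite{BEGK} later
computed the leading coefficient in the critical case. They constructed an
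asymptotic expansion, relying on the analyticity supplied by the
Birman--Schwinger analysis of \cite{BGRS}. Related asymptotic methods
can be found in \cite{Ga,Na}, and an analogue of the existence result
for soft waveguides in \cite{EKL}.

The aim of this note is to show that the theorems of \cite{EV} need
neither straightening, nor a mode decomposition, nor perturbation
theory. We bound the transverse kinetic energy on each cross section by
its minimum. What is left is a one--dimensional form without derivatives
of $f$. Both lower bounds follow from it in a few lines, with no loss in
the constant $4/\sqrt3$. The upper bound comes from a trial function
whose energy we compute exactly.

Most of the ingredients are familiar. The cross--sectional bound is the
usual Born--Oppenheimer lower estimate; for its use in strips see, e.g.,
\cite{Kr}. Writing a potential of zero mean as a derivative is a standard
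device as well. Functions of the form $\phi(x)\sin(\pi y/w(x))$ in a strip
of width $w$ are used, for instance, by Friedlander and Solomyak
\cite{FS}. The idea of modulating the lowest mode by $f$ and attaching
slowly decaying tails is taken from \cite{EV}, and is in the spirit of
Goldstone and Jaffe \cite{GJ}. The step that we have not seen elsewhere
is the identity (\ref{square}), together with the nonexistence result at
finite amplitude to which it leads.

\section{The results}

Throughout, $a,b>0$ and $f\in C_0^\infty(\R)$ is a real function with
\begin{equation} \label{mean}
\operatorname{supp} f\subset I:=[-b,b]\,, \qquad \int_I f(x)\,dx=0\,.
\end{equation}
We put $k:=\pi/a$ and $t(x):=1+\lambda f(x)$, and consider those real
$\lambda$ for which $t_0:=\min t$ is positive. Let $H_\lambda$ be the
Dirichlet Laplacian on
$$
\Omega_\lambda:=\{\,(x,y)\in\R^2:\ 0<y<a\,t(x)\,\}\,.
$$
The symbol $\|\cdot\|$ denotes the $L^2$ norm.

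\begin{theorem} \label{nonexistence}
The discrete spectrum of $H_\lambda$ is empty whenever
\begin{equation} \label{noncond}
\left(\frac{a}{2b}\right)^2\ \ge\ 1+\frac{1}{2t_0+1}\,.
\end{equation}
In particular, it is empty for all sufficiently small $|\lambda|$ if
$a>4b/\sqrt3$, and for all admissible $\lambda$ if $a\ge2\sqrt2\,b$.
\end{theorem}

\begin{theorem} \label{existence}
Let $f\ne0$ satisfy
\begin{equation} \label{excond}
\frac{\|f'\|^2}{\|f\|^2}\ <\ \frac{3}{M}\left(\frac{\pi}{a}\right)^2,
\qquad M:=\frac52+\frac{\pi^2}{3}\,.
\end{equation}
Then there are $c_1,c_2>0$ such that, for all sufficiently small
$\lambda\ne0$, the discrete spectrum of $H_\lambda$ consists of one simple
eigenvalue $\epsilon(\lambda)$, and
\begin{equation} \label{asymptotics}
-c_1\lambda^4\ \le\ \epsilon(\lambda)-\left(\frac{\pi}{a}\right)^2
\ \le\ -c_2\lambda^4\,.
\end{equation}
\end{theorem}

These statements contain Theorems 1 and 2 of \cite{EV}. Indeed, the
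existence condition there is (\ref{excond}) with
$6/(9+\sqrt{90+12\pi^2})\approx0.256$ in place of $3/M\approx0.518$.

We shall work with the form
$$
Q[\psi]:=\|\nabla\psi\|^2-k^2\|\psi\|^2\,,\qquad
\psi\in H_0^1(\Omega_\lambda)\,,
$$
and it is enough to consider real $\psi$. Let us recall the standard
argument which reduces the theorems to estimates of $Q$. Weyl sequences in
the straight part of the strip show that
$[k^2,\infty)\subset\sigma(H_\lambda)$. The straight parts $|x|>b$
contribute nonnegatively to $Q$, and the remaining part lies in the
rectangle $I\times(0,aT)$, where $T:=\max t$. Impose the Dirichlet
condition on the horizontal sides of this rectangle and the Neumann
condition on the vertical ones. Its eigenvalues are then
$$
(nk/T)^2+(j\pi/2b)^2\,,\qquad n\ge1\,,\ j\ge0\,.
$$
Finitely many of them lie below $k^2$, and at most one does if $T$ is
close to $1$. By the min--max principle the same is true of the spectrum
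of $H_\lambda$, counted with multiplicity. Hence
$\sigma_{\rm ess}(H_\lambda)=[k^2,\infty)$, and the discrete spectrum is
empty if and only if $Q\ge0$. Otherwise, for small $|\lambda|$, it
consists of the simple eigenvalue
$\epsilon(\lambda)=k^2+\inf_{\psi\ne0} Q[\psi]/\|\psi\|^2$.

\section{Nonexistence of bound states}

Take $\psi$ from the form core $C_0^\infty(\Omega_\lambda)$ and extend it
by zero. The cross section at $x$ has the lowest Dirichlet eigenvalue
$k^2/t(x)^2$, so
$\int\psi_y^2\,dy\ge k^2t^{-2}\int\psi^2\,dy$. By Fubini's theorem,
\begin{equation} \label{slices}
Q[\psi]\ \ge\ \int_\R q[\psi(\cdot,y)]\,dy\,,\qquad
q[\phi]:=\int_\R\Big(\phi'^2+k^2(t^{-2}-1)\phi^2\Big)\,dx\,.
\end{equation}
It is therefore sufficient to show that $q\ge0$ on $C_0^\infty(\R)$.

For any $t>0$ and real numbers $\phi,m$ we have
\begin{equation} \label{square}
(t^{-2}-1)\phi^2+2(t-1)m^2+\frac{2t+2}{2t+1}\,(\phi-m)^2
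=\frac{\big((1+t^{-1})\phi-2tm\big)^2}{2t+1}\,,
\end{equation}
as one checks by comparing the coefficients of $\phi^2$, $\phi m$ and
$m^2$. We use this with $t=t(x)$, $\phi=\phi(x)$, and $m$ equal to the mean
value of $\phi$ over $I$, and integrate over $I$. The second term drops
out by (\ref{mean}). The coefficient of the third one equals
$1+(2t+1)^{-1}$, which decreases with $t$. Since $t=1$ outside $I$, we
obtain
$$
q[\phi]\ \ge\ \int_I\phi'^2\,dx
-k^2\left(1+\frac1{2t_0+1}\right)\int_I(\phi-m)^2\,dx\,.
$$
The first nonzero Neumann eigenvalue of $I$ is $(\pi/2b)^2$, so
$\int_I\phi'^2\,dx\ge(\pi/2b)^2\int_I(\phi-m)^2\,dx$. Thus (\ref{noncond})
implies $q\ge0$. The right--hand side of (\ref{noncond}) tends to $4/3$ as
$\lambda\to0$ and is always less than $2$. This gives the two particular
cases and proves Theorem~\ref{nonexistence}.

\section{Existence of bound states}

We treat the lower bound in (\ref{asymptotics}) first. By (\ref{mean}),
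the primitive $F(x):=\int_{-\infty}^x f$ is supported in $I$. Let
$\phi\in C_0^\infty(\R)$ with $\|\phi\|=1$, and put $r:=\|\phi'\|^{1/2}$
and $B:=k^2|\lambda|\,\|F\|$. Note that
$\|\phi\|_\infty^2\le\int|\phi\phi'|\,dx\le r^2$. The convexity
inequality $t^{-2}-1\ge-2(t-1)=-2\lambda F'$ and an integration by parts
give
$$
q[\phi]\ \ge\ \|\phi'\|^2+4k^2\lambda\int_\R F\phi\phi'\,dx
\ \ge\ r^4-4Br^3\ \ge\ -27B^4\,,
$$
the minimum over $r$ being attained at $r=3B$. By homogeneity and
(\ref{slices}) we have $Q[\psi]\ge-27B^4\|\psi\|^2$. This is the required
bound, with $c_1=27k^8\|F\|^4$.

For the existence and the upper bound we take $\kappa>0$ and
\begin{equation} \label{trial}
\psi(x,y):=e^{-\kappa\,{\rm dist}(x,I)}\;t(x)\,\sin s\,,\qquad
s:=\frac{ky}{t(x)}\in(0,\pi)\,.
\end{equation}
This function is Lipschitz, vanishes on $\partial\Omega_\lambda$, and
decays exponentially together with its gradient, so it belongs to
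$H_0^1(\Omega_\lambda)$. For $|x|<b$ we have
$$
\psi_x=t'(\sin s-s\cos s)\,,\qquad \psi_y=k\cos s\,,\qquad
dy=\frac{at}{\pi}\,ds\,.
$$
Expanding the square, we find
$$
\frac2\pi\int_0^\pi(\sin s-s\cos s)^2\,ds
=1+1+\left(\frac{\pi^2}3+\frac12\right)=M\,.
$$
Hence the integrals of $\psi_x^2$, $\psi_y^2$ and $\psi^2$ over a cross
section equal $a/2$ times $Mt\,t'^2$, $k^2t$ and $t^3$, respectively. The
two tails $|x|>b$ together contribute $a\kappa/2$ to $Q[\psi]$ and
$a/(2\kappa)$ to $\|\psi\|^2$. Consequently,
\begin{equation} \label{quotient}
\frac{Q[\psi]}{\|\psi\|^2}=\frac{\kappa-D}{\kappa^{-1}+\int_I t^3\,dx}\,,
\qquad D:=\int_I\Big(k^2(t^3-t)-Mt\,t'^2\Big)\,dx\,.
\end{equation}
Since $t^3-t=2\lambda f+3\lambda^2f^2+\lambda^3f^3$ and $f$ has zero mean,
$$
D=d\lambda^2+\lambda^3\int_I\big(k^2f^3-Mff'^2\big)\,dx\,,\qquad
d:=3k^2\|f\|^2-M\|f'\|^2\,.
$$
Condition (\ref{excond}) says precisely that $d>0$. Thus $D>0$ for small
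$\lambda\ne0$, and we may choose $\kappa=D/2$. The quotient
(\ref{quotient}) is then negative, so the eigenvalue exists and satisfies
$$
\epsilon(\lambda)-k^2\ \le\ -\frac{D^2}{4+2D\int_I t^3\,dx}
\ =\ -\frac{d^2}{4}\,\lambda^4+\OO(|\lambda|^5)\,.
$$
The upper bound in (\ref{asymptotics}) follows with, say, $c_2=d^2/5$, and
Theorem~\ref{existence} is proved.

\section{Concluding remarks}

The proof of Theorem~\ref{nonexistence} does not differentiate $t$, and
it uses (\ref{mean}) only through the sign of $\int_I(t-1)\,dx$. It
therefore applies to every continuous positive profile $t$ which equals
$1$ outside $I$ and satisfies $\int_I(t-1)\,dx\le0$. In other words, a
deformation of length at most $a/\sqrt2$ cannot create discrete spectrum
unless it adds area, however tall its protrusions may be.

In the straightened coordinates of \cite{EV}, the function (\ref{trial})
agrees on $I$, to first order in $\lambda$, with the member $\eta=3/2$ of
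the family used there. The constant in (\ref{excond}) is nevertheless
better. The reason is that in the preprint version of \cite{EV} the
mixed term in the expansion of $(A_1G,G)$ is counted once instead of
twice, so that the coefficient $3-2\eta$ in their Section~4 should read
$3-4\eta$.

Approximating $\sin(\pi x/b)$ in $H_0^1(-b,b)$ by odd test functions, we
see that (\ref{excond}) can be met whenever $a/b<\sqrt{3/M}\approx0.72$.
The corresponding figure in \cite{EV} is $0.506$. A gap remains between
the conditions of the two theorems, and our estimates do not give the
exact coefficient of $\lambda^4$; for that coefficient we refer to
\cite{BEGK}.

\end{document}
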